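\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\ca{\mathcal{A}}
\def\cb{\mathcal{B}}
\def\cf{\mathcal{F}}

\DeclareMathOperator{\rk}{rk}

\title{An elementary proof that ranges of polynomials control their degree ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be a prime, let $S \subset \F_p$ be non-empty, and let $1 \le t \le d$. Karam proved, for $d<p$, that a polynomial of degree at most $d$ has bounded degree-$\lfloor d/(t+1) \rfloor$ rank on $S^n$, unless its range on $S^n$ contains the range of a non-constant one-variable polynomial of degree at most $t$. We give a short self-contained proof, in which the equidistribution theory of polynomials is replaced by the extraction of one coefficient from a binomial expansion. The proof also removes the assumption $d<p$.
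\end{abstract}

\tableofcontents

\section{Introduction and main results}

In all that follows $p$ is a prime, $S$ is a non-empty subset of $\F_p$, and no bound depends on $S$ or on the number $n$ of variables. Polynomials are formal elements of $\F_p[x_1,\dots,x_n]$, and a \emph{form} is a non-zero homogeneous polynomial.

Green and Tao \cite{GT} showed that a polynomial of degree $d<p$ which is biased on $\F_p^n$ is a function of boundedly many polynomials of lower degree. Gowers and Karam \cite{GK} extended this to polynomials which are biased on $S^n$. Karam \cite{K} then found that if the polynomial misses values altogether, the degree of the pieces can be lowered much further. His result is expressed with the following ranks.

\begin{definition}
Let $P$ be a polynomial. For $e \ge 1$, the \emph{degree-$e$ rank} $\rk_e P$ is the least number of summands needed to write $P$ as a sum of polynomials, each of which has degree at most $\deg P$ and is a product of polynomials of degree at most $e$. We let $\rk_0 P$ be the number of monomials of $P$.

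For $e \ge 0$, we let $\rk_{e,S} P$ be the minimum of $\rk_e P'$ over the polynomials $P'$ of degree at most $\deg P$ which agree with $P$ on $S^n$.
\end{definition}

Our aim is to prove the next statement, whose case $d<p$ is the main theorem of \cite{K} (Theorem 1.9 there).

\begin{theorem}\label{main}
For every integer $d \ge 1$ there is an integer $C(p,d)$ with the following property. Let $1 \le t \le d$, and let $P$ be a polynomial of degree at most $d$. Suppose that every $A \in \F_p[y]$ with $\deg A \le t$ and $A(\F_p) \subset P(S^n)$ is constant on $\F_p$. Then
\[ \rk_{\lfloor d/(t+1) \rfloor, S} P \le C(p,d). \]
In particular, if $t=d$ then $P$ agrees on $S^n$ with a linear combination of at most $C(p,d)$ monomials of degree at most $d$.
\end{theorem}

The proof in \cite{K} takes as an input the equidistribution theorem of \cite{GK}. That theorem depends in turn on the comparison between the partition rank and the analytic rank of tensors \cite{J,M} and on a theorem about subtensors \cite{Ksub}. Karam points out that the restriction $d<p$ comes from this input, and asks for a purely combinatorial proof \cite[Question 5.3]{K}. Moshkovitz and Woodruff \cite{MW} later gave a proof with far better bounds when $S=\F_p$ and $d<p$, again through the comparison of tensor ranks. Outside the range $d<p$, Fu and Fu \cite{FF} treated nowhere-vanishing cubics on $\{-1,1\}^n$ over $\F_3$ by a separate argument.

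The proof below uses none of these results. Its main step is already visible when $p=3$, $S=\{0,1\}$ and $P$ is a multilinear quadratic which misses a value. Then $(P-v)(P-w)$ vanishes on $S^n$ for some $v,w$, which forces the square of the quadratic part $Q$ of $P$ to lie in the ideal $N=(x_1^2,\dots,x_n^2)$. After relabelling the variables we may write
\[ Q = c\,x_1x_2 + x_1L_1 + x_2L_2 + G, \]
where $c \ne 0$ and $L_1,L_2,G$ do not involve $x_1,x_2$. The coefficient of $x_1x_2$ in $Q^2$ is $2(cG+L_1L_2)$. Hence $G \equiv -c^{-1}L_1L_2$ modulo $N$, and $Q$ is expressed through four linear forms.

In general we consider a list of forms and the product of their $(p-1)$th powers, modulo the $|S|$th powers of the variables. If this product is non-zero, then the forms jointly take every possible value on $S^n$. If it is zero, then a computation like the one above trades one of the forms for boundedly many coordinates and forms of lower degree.

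Several ingredients are borrowed. The overall plan of refining a decomposition by a colexicographic induction, and then counting degrees, is that of \cite{K}. The induction goes back to the regularity lemma of \cite{GT}, and has an algebraic counterpart in the work of Ananyan and Hochster \cite{AH}. Detecting a fibre by the top-degree part of its indicator is the method of Chevalley, Warning and Alon \cite{A}, which is also used in \cite[Lemma 2.3]{K}. For $S=\F_p$, the condition on the product is the one in Fedder's criterion \cite{F}. Finally, Lemma \ref{extraction} is a relative of the arguments of Draisma \cite{D} and of Erman, Sam and Snowden \cite{ESS}, who differentiate a minimal relation between polynomials. What we add is that such an argument works modulo powers of the variables, and that it then supplies everything for which equidistribution was needed in \cite{K}.

Section \ref{dichotomy section} contains the dichotomy just described. We deduce Theorem \ref{main} from it in Section \ref{deduction section}, and comment on the limits of the method in Section \ref{questions section}.

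\section{A dichotomy on systems of forms}\label{dichotomy section}

We fix $d \ge 1$, and start with the objects on which the induction will run.

\begin{definition}
A \emph{system} $\cf=(J;Q_1,\dots,Q_k)$ consists of a set $J \subset [n]$ and a list of forms with degrees between $1$ and $d$. Its \emph{members} are the coordinates $x_i$ with $i \in J$ and the forms $Q_j$, and its \emph{size} is $|J|+k$.

The system is \emph{surjective} if $x \mapsto ((x_i)_{i \in J},Q_1(x),\dots,Q_k(x))$ maps $S^n$ onto $S^J \times \F_p^k$. It \emph{generates} a polynomial $P$ if $P$ agrees on $S^n$ with a linear combination of products of members, each product having degree at most $\deg P$. The empty product $1$ is allowed.
\end{definition}

If $\cf'$ generates every member of $\cf$, then it generates every polynomial that $\cf$ generates, as we see by substituting and expanding. The goal of this section is the following statement, in which $\phi(r) = pdr + r(pdr+1)^d + d$.

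\begin{proposition}\label{dichotomy}
Let $\cf=(J;Q_1,\dots,Q_k)$ be a system of size at most $r$. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item The system $\cf$ is surjective.
\item By enlarging $J$, deleting one form $Q_j$, and adding forms of degree less than $\deg Q_j$, we can obtain a system $\cf'$ of size at most $\phi(r)$ which generates every member of $\cf$.
\end{enumerate}
\end{proposition}

Let $s=|S|$ and let $N$ be the ideal $(x_1^s,\dots,x_n^s)$. A monomial is \emph{reduced} if all its exponents are less than $s$, so a polynomial lies in $N$ exactly when none of its monomials is reduced. We need two standard facts, the second of which is a case of the combinatorial Nullstellensatz \cite{A}.

\begin{lemma}\label{standard}
\begin{enumerate}[(a)]
\item A form in $N$ agrees on $S^n$ with a polynomial of lower degree.
\item A polynomial whose top-degree homogeneous part is not in $N$ takes a non-zero value on $S^n$.
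\end{enumerate}
\end{lemma}

\begin{proof}
Replacing a factor $x_i^s$ of a monomial by $x_i^s - \prod_{w \in S}(x_i-w)$ lowers its degree and preserves its values on $S^n$. This gives (a). For (b), repeat such replacements until all monomials are reduced. The reduced monomials of top degree are unaffected, so we end with a non-zero polynomial of degree less than $s$ in each variable. By induction on $n$, such a polynomial cannot vanish on all of $S^n$.
\end{proof}

Given $I \subset [n]$, we can view a polynomial $R$ as a polynomial in the variables $(x_i)_{i \in I}$ whose coefficients are polynomials in the other variables. For a monomial $U$ in $(x_i)_{i \in I}$ we write $[U]R$ for the corresponding coefficient, and call it an \emph{$I$-coefficient} of $R$. If $R$ is a form, then $[U]R$ is zero or a form of degree $\deg R - \deg U$. The next lemma is the heart of the proof.

\begin{lemma}\label{extraction}
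Let $E,Q$ be forms with $\deg Q \ge 1$, and let $1 \le a \le p-1$. Suppose that $EQ^a \in N$ and that a reduced monomial $M$ appears in $EQ^{a-1}$. Let $I \subset [n]$ contain the indices of the variables of $M$. Let $\ca$ be the $\F_p$-algebra generated by the $x_i$ with $i \in I$, the $I$-coefficients of $E$, and the $I$-coefficients $[U]Q$ with $U \ne 1$. Then $Q \in \ca + N$.
\end{lemma}

\begin{proof}
Write $Q=G+H$, where $G=[1]Q$ and $H=\sum_{U \ne 1} U \cdot [U]Q \in \ca$. Since $G$ involves no $x_i$ with $i \in I$, for every $u \ge 0$ we have
\[ [M](EQ^u) = \sum_{v=0}^{u} \binom{u}{v} G^{u-v} \, [M](EH^v). \]
The terms with $v<a-1$ vanish, because then $\deg (EH^v) < \deg (EQ^{a-1}) = \deg M$. Taking $u=a-1$ therefore shows that $[M](EH^{a-1})$ equals $[M](EQ^{a-1})$, which is a non-zero constant $c$. Taking $u=a$ now gives
\[ [M](EQ^a) = acG + [M](EH^a). \]
The left-hand side lies in $N$, since $EQ^a \in N$ and $M$ is reduced. The last term is a polynomial in the $I$-coefficients of $E$ and of $H$, so it lies in $\ca$. As $ac \ne 0$ in $\F_p$, we get $G \in \ca+N$, and hence $Q \in \ca+N$.
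\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
Order the forms so that $\deg Q_1 \le \dots \le \deg Q_k$, and put
\[ X = \prod_{i \in J} x_i^{s-1}, \qquad \Pi = X Q_1^{p-1} \cdots Q_k^{p-1}. \]

\textbf{Case 1:} $\Pi \notin N$. For every $(u,v) \in S^J \times \F_p^k$, the polynomial
\[ \prod_{i \in J} \ \prod_{w \in S \setminus \{u_i\}} (x_i-w) \ \cdot \ \prod_{j=1}^k \ \prod_{w \in \F_p \setminus \{v_j\}} (Q_j-w) \]
has top-degree part $\Pi$. By Lemma \ref{standard}(b) it is non-zero at some $x \in S^n$. This $x$ satisfies $x_i=u_i$ for all $i \in J$ and $Q_j(x)=v_j$ for all $j$, so (i) holds.

\textbf{Case 2:} $\Pi \in N$. Start from $X \notin N$, multiply by the other factors of $\Pi$ one at a time from left to right, and stop on first entering $N$. This yields $j \in [k]$ and $1 \le a \le p-1$ such that
\[ EQ_j^{a-1} \notin N \quad \text{and} \quad EQ_j^a \in N, \qquad \text{where } E = XQ_1^{p-1} \cdots Q_{j-1}^{p-1}. \]
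Choose a reduced monomial $M$ of $EQ_j^{a-1}$, and let $I$ consist of $J$ and the indices of the variables of $M$. Since $\deg M \le \deg \Pi \le (p-1)dr$, we have $|I| \le pdr$.

Let $m=\deg Q_j$, and let $\cb$ be the algebra generated by
\begin{equation}\label{generators}
x_i \ \ (i \in I), \qquad Q_l \ \ (l<j), \qquad [U]Q_l \ \ (l \le j,\ U \ne 1),
\end{equation}
where we omit constants. By our ordering, the forms of the third kind have degree less than $m$. For $l<j$ the algebra $\cb$ also contains $[1]Q_l = Q_l - \sum_{U \ne 1} U \cdot [U]Q_l$, so it contains all the $I$-coefficients of $E$. Lemma \ref{extraction} therefore gives $Q_j \in \cb+N$.

Both $\cb$ and $N$ are generated by forms, so we may take homogeneous parts of degree $m$. This writes $Q_j=B+Z$, where $B$ is a linear combination of degree-$m$ products of the forms \eqref{generators}, and $Z \in N$ is zero or a form of degree $m$. By Lemma \ref{standard}(a), $Z$ agrees on $S^n$ with a polynomial $Z'$ of degree less than $m$.

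To obtain $\cf'$, replace $J$ by $I$, delete $Q_j$, and add the forms of the third kind in \eqref{generators} together with the non-constant homogeneous parts of $Z'$. Then $\cf'$ generates $Q_j$ and retains all the other members of $\cf$. There are at most $(|I|+1)^d$ monomials $U$ of degree at most $d$, including $U=1$, so the size of $\cf'$ is at most $|I|+k(|I|+1)^d+d \le \phi(r)$. Thus (ii) holds.
\end{proof}

\section{Deduction of the main theorem}\label{deduction section}

We first iterate the dichotomy. This step makes no assumption on the range of the polynomial.

\begin{proposition}\label{regularity}
There is an integer $K(p,d)$ such that every polynomial of degree at most $d$ is generated by a surjective system of size at most $K(p,d)$.
\end{proposition}

\begin{proof}
The \emph{type} of a system $(J;Q_1,\dots,Q_k)$ is the tuple $D \in \N^d$ in which $D_u \ge 0$ counts the forms $Q_j$ of degree $u$. Write $D' \prec D$ if $D'_u<D_u$ at the largest index $u$ where the two tuples differ. This is a well-ordering of $\N^d$, and the type strictly decreases in item (ii) of Proposition \ref{dichotomy}. By recursion on $D$ we define, for all $r \ge 1$,
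\[ K_D(r) = \max \Big( \{r\} \cup \big\{ K_{D'}(\phi(r)) : D' \prec D,\ D'_1+\dots+D'_d \le \phi(r) \big\} \Big), \]
the maximum being over a finite set. By Proposition \ref{dichotomy} and induction on $D$, a polynomial generated by a system of type $D$ and size at most $r$ is also generated by a surjective system of size at most $K_D(r)$.

A polynomial of degree at most $d$ is generated by the system of its non-constant homogeneous parts, with $J=\emptyset$. We may hence take $K(p,d)=\max_{D \in \{0,1\}^d} K_D(d)$.
\end{proof}

It remains to see that the assumption on the range allows us to discard the forms of large degree.

\begin{proof}[Proof of Theorem \ref{main}]
Let $e=\lfloor d/(t+1) \rfloor$. We may assume that $P$ is not identically zero on $S^n$, and that it has the least degree among the polynomials agreeing with it there. Let $(J;Q_1,\dots,Q_k)$ be a surjective system of size at most $K=K(p,d)$ which generates $P$. Then
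\[ P = F\big((x_i)_{i \in J},Q_1,\dots,Q_k\big) \quad \text{on } S^n \]
for some polynomial $F((x_i)_{i \in J},y_1,\dots,y_k)$, each monomial of which has degree at most $\deg P$ once $Q_j$ is substituted for $y_j$ for all $j$. By surjectivity,
\[ F(S^J \times \F_p^k) = P(S^n). \]

Suppose that $\deg Q_j > e$. Then $(t+1)\deg Q_j > d$, so $F$ has degree at most $t$ in $y_j$. Fixing the other arguments of $F$ anywhere in $S^J \times \F_p^{k-1}$ leaves a polynomial in $y_j$ of degree at most $t$ with range inside $P(S^n)$. By assumption this polynomial is constant on $\F_p$. Setting $y_j=0$ therefore does not change the values of $F$ on $S^J \times \F_p^k$.

Do this for every $j$ with $\deg Q_j>e$, and substitute $Q_j$ for each remaining $y_j$. We obtain a polynomial $P'$ which agrees with $P$ on $S^n$. It is a linear combination of products of degree at most $\deg P$, whose factors are coordinates and forms of degree at most $e$. Each product involves at most $d$ factors chosen among at most $K$ members, so there are at most $(K+1)^d$ products. The minimality of $\deg P$ ensures that $\deg P'=\deg P$.

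If $e \ge 1$, this shows that $\rk_e P' \le (K+1)^d$. If $e=0$, that is, if $t=d$, then no form $Q_j$ remains and the products are monomials, so the same bound holds. The theorem follows with $C(p,d)=(K(p,d)+1)^d$.
\end{proof}

\section{Further questions}\label{questions section}

Each application of Proposition \ref{dichotomy} increases the size of a system only polynomially, but the induction in Proposition \ref{regularity} applies it a very large number of times. As in \cite{K}, the final bound is therefore extremely weak. We do not recover the bounds of \cite{MW} for $S=\F_p$, and we have not addressed the request in \cite[Question 5.2]{K} for bounds that are polynomial in $p$.

Our argument also relies on a value being missed exactly, since this is what puts the product $\Pi$ in the ideal $N$. It says nothing about polynomials that are merely biased, which suggests the following question.

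\begin{question}
Is there a similarly short proof of the equidistribution theorem of Gowers and Karam \cite{GK}?
\end{question}

\end{document}
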